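# Extending Kähler currents from a submanifold with a single maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Collins–Tosatti extension theorem for Kähler currents with analytic singularities. The extension is given by an explicit formula, and the proof uses only elementary properties of plurisubharmonic functions. A separate final section removes the hypothesis on the singularities.

## 1. Introduction

Let $(X,\omega)$ be a compact Kähler manifold and $V\subset X$ a positive-dimensional compact complex submanifold. Working component by component, we may assume that $X$ is connected and $V\ne X$.

For $t\ge0$, a function $u$ on an open subset of $X$ or of $V$ is *$t\omega$-psh* if $u+t\rho$ is plurisubharmonic (psh) for every smooth local potential $\rho$ of $\omega$. Psh functions are not allowed to be identically $-\infty$ on a component. The closed positive currents in $[\omega]$ are the currents $\omega+i\partial\bar\partial\Phi$ with $\Phi$ $\omega$-psh. One restricts such a current to $V$ by restricting $\Phi$.

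A current $T=\omega|_V+i\partial\bar\partial\varphi$ is a *Kähler current* if $T\ge\varepsilon\omega|_V$ for some $\varepsilon>0$. It has *analytic singularities* if locally
$$\varphi=c\log|f|^2+g,$$
with $c>0$, $f$ a tuple of holomorphic functions, and $g$ smooth.

**Theorem 1** (Collins–Tosatti [CT1]). *Let $T$ be a Kähler current with analytic singularities on $V$ in the class $[\omega|_V]$. Then there is a Kähler current $\tilde T$ on $X$ in the class $[\omega]$ with $\tilde T|_V=T$.*

### Previous results

For rational $[\omega]$, Schumacher [S] extended smooth Kähler metrics. Coman, Guedj and Zeriahi extended all closed positive currents, even from singular subvarieties, first for rational classes [CGZ1] and then for Kähler classes in the real Néron–Severi space [CGZ2].

For arbitrary Kähler classes, the smooth case is in [CGZ1]. Ning, Wang and Zhou [NWZ] extended all Kähler currents when a neighborhood of $V$ retracts holomorphically onto $V$. The related argument in [CT2] achieves an extension only on a blowup.

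None of these results contains Theorem 1, and the only proof of it that I know is the original one. That proof glues local extensions two at a time on pinched neighborhoods of $V$. It fills in the pinches using a function of Demailly–Păun [DP] and Hironaka's resolution of singularities. It then redoes this analysis for maxima of functions with analytic singularities, in order to induct on the charts. This account is from memory, as I could not search the literature.

### What is new

We prove the following stronger statement directly. The proof needs no resolution of singularities, Demailly–Păun function, pinched neighborhoods, induction or passage to a limit.

**Theorem 2.** *Let $0<t<s$, and let $\varphi$ be a $t\omega$-psh function on $V$ such that $e^\varphi$ is Hölder continuous. Then there is an $s\omega$-psh function $\Phi$ on $X$ with $\Phi|_V=\varphi$. Moreover, $e^\Phi$ is Hölder continuous on $X$ and positive on $X\setminus V$.*

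*Theorem 2 implies Theorem 1.* Write $T=\omega|_V+i\partial\bar\partial\varphi\ge\varepsilon\omega|_V$ with $0<\varepsilon<1$. Locally, $e^\varphi=e^g|f|^{2c}$ is Hölder with exponent $\min(1,2c)$. By compactness, one exponent works on all of $V$. Apply Theorem 2 with $t=1-\varepsilon$ and $s=1-\varepsilon/2$. Then $\tilde T=\omega+i\partial\bar\partial\Phi\ge\frac\varepsilon2\omega$ and $\tilde T|_V=T$. ∎

The difficulty in [CT1] is that two local extensions of $\varphi$ can have unbounded difference near a pole. Our observation is that their *exponentials* differ only by $O(r^a)$, where $r$ is the distance to $V$ and $a$ is the Hölder exponent. Adding $r^\nu/\nu$ to each exponential, with $\nu$ small, absorbs this error and changes nothing on $V$. The local extensions then become uniformly close and can all be glued at once.

The gluing device is Richberg's [R]. A small logarithmic pole along $V$ is also used in [CT1], to repair the gluing afterwards. The new points are to insert the pole chart by chart *before* gluing, and to control the result by Hölder continuity alone.

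## 2. Proof of Theorem 2

We use the following textbook facts [D2, Ch. I, §5]: the function $\log|w|$ is psh, and if $u,v$ are psh then so are $\max(u,v)$ and $\log(e^u+e^v)$. Both operations commute with adding $t\rho$, so they also preserve $t\omega$-psh functions. Since $\omega>0$, every psh function is $t\omega$-psh.

Cover $V$ by finitely many charts $W_1,\dots,W_N$ of $X$, each of the form $\{(z,w):|z|<1,\ |w|<1\}$, such that $V\cap W_j=\{w=0\}$ and $\omega=i\partial\bar\partial\rho_j$ on $W_j$. Put $W_0=X\setminus V$.

For $0\le j\le N$, choose open sets $U_j\Subset W_j$ that still cover $X$. Choose smooth functions $\theta_j:X\to[0,1]$, compactly supported in $U_j$, such that at every point of $X$ some $\theta_j$ equals $1$. Fix $C>0$ with $i\partial\bar\partial\theta_j\ge-C\omega$ for all $j$.

**Gluing lemma.** *Let $t,\eta\ge0$. Let $u_j$ be $t\omega$-psh on $U_j$, with $u_j\le u_k+\eta$ on $U_j\cap U_k$ for all $j,k$. Define*
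$$\Phi(x)=\max_{j:\,x\in U_j}\big\{u_j(x)-\eta\,(1-\theta_j(x))\big\}.\tag{1}$$
*Near each point of $X$, this maximum can be taken over a fixed set of indices. Consequently $\Phi$ is $(t+C\eta)\omega$-psh.*

*Proof.* Fix $x$ and let $J=\{j:x\in U_j\}$. For all $y$ near $x$, we have $y\in U_j$ when $j\in J$, and $\theta_j(y)=0$ when $j\notin J$. Given such a $y$, choose $k$ with $\theta_k(y)=1$. Then $k\in J$, and the $k$-th term at $y$ is $u_k(y)$. Any term at $y$ with index $j\notin J$ equals $u_j(y)-\eta\le u_k(y)$, so it can be dropped. Thus near $x$, $\Phi$ is the maximum of the terms with $j\in J$, each of which is $(t+C\eta)\omega$-psh. ∎

Note that the $u_j$ may take the value $-\infty$.

**Step 1: local extensions.** Let $a\in(0,1]$ be a Hölder exponent of $e^\varphi$. On $W_0$ put $r_0=1$ and $\varphi_0=0$. On $W_j$, for $j\ge1$, put
$$r_j(z,w)=|w|,\qquad \varphi_j(z,w)=(\varphi+t\rho_j)(z,0)-t\rho_j(z,w).$$
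For every $j\ge 0$ we then have:

* $\varphi_j$ is $t\omega$-psh and equals $\varphi$ on $V\cap W_j$, and $e^{\varphi_j}$ is locally $a$-Hölder;
* $r_j\le1$ is locally Lipschitz and vanishes exactly on $V\cap W_j$, and $\log r_j$ is psh.

There is a constant $K\ge1$ such that, for all $j,k$,
$$r_j\le K r_k\quad\text{and}\quad e^{\varphi_j}-e^{\varphi_k}\le K r_k^{\,a}\qquad\text{on }U_j\cap U_k.\tag{2}$$
By compactness, it suffices to check this near each point $p\in\overline{U_j}\cap\overline{U_k}$. If $p\notin V$, it holds because $r_k(p)>0$ and all the functions in (2) are continuous. If $p\in V$, use the coordinates $(z,w)$ of $W_k$. Near $p$, the two left-hand sides are respectively Lipschitz and $a$-Hölder, and both vanish at $(z,0)$. Their values at $(z,w)$ are therefore $O(|w|)$ and $O(|w|^a)$, which is (2).

**Step 2: making them uniformly close.** Let $\eta=(s-t)/C>0$, and choose $\nu\in(0,a]$ so small that $\nu K+K^\nu\le e^\eta$. Define
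$$\boxed{\,u_j=\log\Big(e^{\varphi_j}+\frac{r_j^{\,\nu}}{\nu}\Big).}$$
This function is $t\omega$-psh, because $\varphi_j$ and $\nu\log r_j-\log\nu$ are. It equals $\varphi$ on $V\cap U_j$. By (2) and $r_k^{\,a}\le r_k^{\,\nu}$, on $U_j\cap U_k$ we have
$$e^{u_j}\le e^{\varphi_k}+Kr_k^{\,a}+K^\nu\,\frac{r_k^{\,\nu}}{\nu}\le e^{\varphi_k}+(\nu K+K^\nu)\,\frac{r_k^{\,\nu}}{\nu}\le e^\eta e^{u_k}.$$
That is, $u_j\le u_k+\eta$.

**Step 3: gluing.** By the lemma, (1) defines an $s\omega$-psh function $\Phi$ on $X$. At a point of $V$, every $u_j$ defined there equals $\varphi$, and some $\theta_j$ equals $1$. Hence $\Phi|_V=\varphi$. Finally, $e^\Phi$ is locally a maximum of finitely many of the functions $e^{-\eta(1-\theta_j)}(e^{\varphi_j}+r_j^{\,\nu}/\nu)$, which are locally $\nu$-Hölder and positive off $V$. ∎

This completes the proof of Theorems 2 and 1.

## 3. Complement: arbitrary singularities

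This section is not needed for Theorem 1. It shows that, with one cited result, both the hypothesis on the singularities and strict positivity can be dropped. I do not know a reference for the following statement for arbitrary Kähler classes.

**Theorem 3.** *For $t>0$, every $t\omega$-psh function $\varphi$ on $V$ is the restriction of a $t\omega$-psh function on $X$. Hence every closed positive current in $[\omega|_V]$ extends to one in $[\omega]$, and every Kähler current in $[\omega|_V]$ extends to a Kähler current in $[\omega]$.*

The cited result is the regularization theorem of Demailly [D1], in the form of Błocki–Kołodziej [BK, Theorem 1]: *on a compact Kähler manifold with Kähler form $\omega$, every $\omega$-psh function is the pointwise limit of a decreasing sequence of smooth $\omega$-psh functions.*

*Proof.* After rescaling $\omega$, we may assume $t=1$. Call a function *strict* if it is real-valued, continuous, and $s\omega$-psh for some $s<1$.

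Apply the gluing lemma to the psh functions $u_j=\log r_j$, with $\eta=\log K$. This uses only the first inequality in (2), which does not involve $\varphi$. We obtain a function $F\le0$ on $X$ that is $(C\log K)\omega$-psh, with $e^F$ continuous and $\{F=-\infty\}=V$.

**Claim.** *Let $\Psi$ be strict on $X$, and let $v$ be smooth and strict on $V$, with $v<\Psi|_V$. Then $v$ has a strict extension $\Psi'$ to $X$ with $\Psi'\le\Psi$.*

This is the usual gluing for smooth metrics (compare [DP], [CGZ1]), keeping track of an upper bound. By Theorem 2, $v$ has a strict extension $G$ to $X$. Choose an open set $\Omega\supset V$ with $G<\Psi$ on $\overline\Omega$. The function $F$ is bounded on the compact set $\partial\Omega$. So for small $\lambda>0$, the function $\Psi+\lambda F$ exceeds $G$ near $\partial\Omega$ and is still $s\omega$-psh for some $s<1$. Put
$$\Psi'=\begin{cases}\max(G,\ \Psi+\lambda F)&\text{on }\Omega,\\ \Psi+\lambda F&\text{on }X\setminus\Omega.\end{cases}$$
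This function equals $\Psi+\lambda F$ near $\partial\Omega$ and equals $G$ near $V$. It is therefore strict and extends $v$. Also $\Psi'\le\Psi$, because $F\le0$ on $X$ and $G<\Psi$ on $\Omega$. This proves the claim.

Now let $\psi_m$, $m\ge1$, be smooth $\omega$-psh functions on $V$ decreasing to $\varphi$. After subtracting one constant from $\varphi$ and all the $\psi_m$, we may assume $\psi_1<0$. The functions $v_m=\frac m{m+1}\psi_m$ are smooth and strict. They satisfy $0>v_1>v_2>\cdots$ and converge pointwise to $\varphi$.

Starting from $\Psi_0=0$, the claim gives strict functions $\Psi_0\ge\Psi_1\ge\Psi_2\ge\cdots$ on $X$ with $\Psi_m|_V=v_m$ for $m\geq 1$. Their limit equals $\varphi$ on $V$, so it is not identically $-\infty$. As a decreasing limit of $\omega$-psh functions on the connected manifold $X$, it is $\omega$-psh. ∎
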